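\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the superconvergence of the Strang splitting with the Crank-Nicolson scheme for parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bertoli, Besse and Vilmart: for a diffusion equation with a source $f(x)$ and inhomogeneous Dirichlet or oblique boundary conditions, the Strang splitting with a Crank-Nicolson diffusion step has error $\mathcal{O}(\tau^2/t_n)$. We write the scalar error of $n$ steps as a convolution along a ray and exchange the order of integration. This replaces the usual local error estimate, telescoping sum, and separate bounds for low and high frequencies. The proof covers all $n\geq1$ and gives an explicit constant.
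\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^d$ be a bounded domain. We study the time discretization of
\begin{equation}\label{eq:parabolic}
\partial_t u=Du+f\ \ \text{in }\Omega\times(0,\infty),\qquad
Bu=b\ \ \text{on }\partial\Omega\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
where $D$ is elliptic, $B$ is a Dirichlet or oblique boundary operator, and $f,b$ are functions of $x$ alone. Splitting the source from the diffusion generally costs accuracy, because the source step does not respect the boundary condition. Bertoli, Besse and Vilmart~\cite[Theorem 4.3]{BBV} showed that second order is nevertheless attained at positive times by the method
\begin{equation}\label{eq:Strang}
u_{n+1}=\phi^f_{\tau/2}\circ\phi^{D,CN}_{\tau}\circ\phi^f_{\tau/2}(u_n),
\end{equation}
where $\phi^f$ is the flow of the source and $\phi^{D,CN}_\tau$ is a Crank-Nicolson step of size $\tau$ for the diffusion. Their theorem consists of an algebraic formula for the error and a bound. The difficulty lies in the bound, which amounts to
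\begin{equation}\label{eq:core}
\big\|\big(r(\tau A)^n-\e^{n\tau A}\big)A^{-1}\big\|\leq \frac{C\tau}{n},
\qquad r(z)=\frac{1+z/2}{1-z/2},
\end{equation}
where $A$ is $D$ with homogeneous boundary conditions.

In~\cite{BBV}, the estimate~\eqref{eq:core} is attributed to Hansbo~\cite[Theorem 2.1]{Han99}, and an appendix derives it from estimates for two auxiliary schemes damped by implicit Euler half steps. It is also a case of the optimal rates for diagonal Pad\'e approximations obtained by Batty, Gomilko and Tomilov~\cite{BGT} with their $\mathcal H$-calculus. The most direct classical route is to apply the technique of~\cite{CLPT} and~\cite[Chapter 9]{Tho06} to the Cauchy integral of $(r(z)^n-\e^{nz})/z$. For $|z|\leq1$, it combines a Taylor estimate of $r(z)-\e^z$, a telescoping sum and a bound $|r(z)|\leq\e^{-\kappa|z|}$. For $|z|\geq1$, it treats $r(z)^n$ and $\e^{nz}$ separately, using a second bound $|r(z)|\leq \e^{-\kappa/|z|}$.

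We keep the Cauchy integral and replace all of these estimates by the identity
\begin{equation}\label{eq:key}
\frac{\mathrm{d}}{\mathrm{d}z}\big(r(z)^n\e^{-nz}\big)=\frac{nz^2}{4}\,r(z)^{n-1}r'(z)\,\e^{-nz}.
\end{equation}
Its factor $z^2$ absorbs the weight $|z|^{-2}$ of the Cauchy integral, and its exponential factor integrates exactly. What is left is one elementary integral. The rate is not new, and the argument is tailored to Crank-Nicolson, whereas~\cite{Han99,BGT} treat whole classes of methods.

Several ingredients come from earlier work. The reduction to~\eqref{eq:core} by subtracting the steady state is that of~\cite[Remarks 4.2 and 4.12]{BBV}. Writing an approximation error as the integral of a derivative along an interpolating path is an idea of Bentkus, applied to Euler's formula by Bentkus and Paulauskas~\cite{BP}. Integrals of $|(r^n)'|$ along rays are the basis of the stability estimates in~\cite{BGT}, and the symmetry $z\mapsto 4/z$ of $|r|$ is used in~\cite[Lemma A.2]{BBV}. Our contribution is the use of~\eqref{eq:key} and Fubini's theorem to bound the whole error by a single integral of this kind. None of the results just mentioned is used in the proof.

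Section~\ref{sec:framework} lists the hypotheses and Section~\ref{sec:method} defines the method. In Section~\ref{sec:analysis}, we state the result (Theorem~\ref{thm:main}), recall the Cauchy formula (Lemma~\ref{lem:Cauchy}), prove the scalar estimate (Proposition~\ref{prop:scalar}), and conclude.

\section{Analytical framework}\label{sec:framework}
The setting is that of~\cite[Section 2]{BBV}. Fix $1<p<\infty$, and write $\|\cdot\|$ for the norm of the complex space $L^p(\Omega)$ and for the associated operator norm. The boundary $\partial\Omega$ is $C^2$, the linear operator $D:W^{2,p}(\Omega)\to L^p(\Omega)$ is uniformly elliptic of second order, and $B$ is the trace or a nontangential first order boundary operator. The data satisfy
\[
f\in L^p(\Omega),\qquad u_0\in W^{2,p}(\Omega),\qquad Bu_0=b.
\]
Let $A$ be the restriction of $D$ to $\mathcal{D}(A)=\{v\in W^{2,p}(\Omega)\ ;\ Bv=0\}$. As in~\cite{BBV}, $A$ is closed and densely defined, and there are $\theta\in(0,\pi/2)$ and $M\geq1$ with the following property. The resolvent $R(z,A)=(zI-A)^{-1}$ exists on the closure of $\Sigma_\theta=\{z\neq0\ ;\ |\arg z|<\pi-\theta\}$, including at $z=0$, and
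\begin{equation}\label{eq:resolvent}
\|R(z,A)\|\leq \frac{M}{|z|},\qquad z\in\Sigma_\theta.
\end{equation}
These are our standing hypotheses. By continuity, \eqref{eq:resolvent} also holds for $z\ne0$ on the contour $\Gamma=\partial\Sigma_\theta$, which we orient upwards. The operator $A$ generates the analytic semigroup
\begin{equation}\label{eq:semigroup}
\e^{tA}=\frac1{2\pi i}\int_\Gamma \e^{tz}R(z,A)\dd z,\qquad t>0,
\end{equation}
see~\cite[Theorems 1.7.7 and 2.5.2]{Paz83}. For $y_0\in\mathcal D(A)$, the function $\e^{tA}y_0$ is the unique classical solution of $y'=Ay$, $y(0)=y_0$.

\section{The splitting method}\label{sec:method}
The two maps in~\eqref{eq:Strang} are $\phi^f_t(y)=y+tf$ and $\phi^{D,CN}_\tau(y)=2v-y$, where $v\in W^{2,p}(\Omega)$ solves $v-\frac\tau2Dv=y$, $Bv=b$; see~\cite[Algorithm 3.1]{BBV}. With $y=u_n+\frac\tau2f$, a full step therefore reads
\begin{equation}\label{eq:step}
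v-\frac\tau2(Dv+f)=u_n,\qquad Bv=b,\qquad u_{n+1}=2v-u_n.
\end{equation}
We put $t_n=n\tau$ and note that $r(\tau A)=2(I-\frac\tau2A)^{-1}-I$.

\section{Convergence analysis}\label{sec:analysis}
\subsection{Main result}
The following is~\cite[Theorem 4.3]{BBV}, with an explicit constant.

\begin{theorem}\label{thm:main}
Under the hypotheses of Section~\ref{sec:framework}, let $u$ solve~\eqref{eq:parabolic} and let $u_n$ be given by~\eqref{eq:Strang} with any $\tau>0$. The error $e_n=u_n-u(t_n)$ satisfies
\begin{equation}\label{eq:formula}
e_n=\big(r(\tau A)^n-\e^{t_nA}\big)A^{-1}(Du_0+f),\qquad n\geq0,
\end{equation}
and
\begin{equation}\label{eq:bound}
\|e_n\|\leq\frac{2M}{\pi\cos^2\theta}\,\frac{\tau^2}{t_n}\,\|Du_0+f\|,\qquad n\geq1.
\end{equation}
\end{theorem}

\begin{remark}
The proof uses only linearity and the hypotheses on $A$. It therefore also covers the abstract Banach space version in~\cite[Remark 4.5]{BBV}, on reading the condition $Bv=b$ as $v-u_0\in\mathcal D(A)$.
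\end{remark}

\subsection{Preliminaries}
The next formula is a standard case of the holomorphic functional calculus. We verify it for completeness.

\begin{lemma}\label{lem:Cauchy}
For $\tau>0$ and $n\geq1$,
\[
\big(r(\tau A)^n-\e^{t_nA}\big)A^{-1}=\frac1{2\pi i}\int_\Gamma\frac{r(\tau z)^n-\e^{n\tau z}}{z}\,R(z,A)\dd z.
\]
\end{lemma}

\begin{proof}
The rational function $(r(\tau z)^n-1)/z$ vanishes at infinity, and its only pole is $2/\tau\in\Sigma_\theta$. The residue theorem in $\Sigma_\theta$ gives the first of the identities
\begin{align*}
\big(r(\tau A)^n-I\big)A^{-1}&=\frac1{2\pi i}\int_\Gamma\frac{r(\tau z)^n-1}{z}\,R(z,A)\dd z,\\
\big(\e^{t_nA}-I\big)A^{-1}&=\frac1{2\pi i}\int_\Gamma\frac{\e^{t_nz}-1}{z}\,R(z,A)\dd z.
\end{align*}
The second is~\eqref{eq:semigroup} integrated over $0<t<t_n$. All integrals converge absolutely, since $R(z,A)$ is bounded near $0$ and the integrands are $\mathcal O(|z|^{-2})$ at infinity, also after integrating $|\e^{tz}|$ in $t$. Subtracting gives the result.
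\end{proof}

\subsection{Scalar error}
\begin{proposition}\label{prop:scalar}
Let $\omega\in\C$ satisfy $|\omega|=1$ and $c=-\Re\,\omega>0$. For all $n\geq1$,
\[
\int_0^\infty\big|r(\rho\omega)^n-\e^{n\rho\omega}\big|\,\frac{\mathrm{d}\rho}{\rho^2}\leq\frac{2}{c^2n}.
\]
\end{proposition}

\begin{proof}
Since $r'(z)=(1-z/2)^{-2}$, we have $r'-r=\frac{z^2}{4}r'$, which gives~\eqref{eq:key}. Integrating~\eqref{eq:key} from $0$ to $\rho\omega$ and multiplying by $\e^{n\rho\omega}$, we find
\[
r(\rho\omega)^n-\e^{n\rho\omega}=\frac{n\omega^3}{4}\int_0^\rho \e^{n(\rho-s)\omega}\,s^2\,r(s\omega)^{n-1}r'(s\omega)\dd s.
\]
Put $k(s)=|r(s\omega)^{n-1}r'(s\omega)|$. Using $s^2\leq\rho^2$ and exchanging the integrals,
\begin{equation}\label{eq:Fubini}
\int_0^\infty\big|r(\rho\omega)^n-\e^{n\rho\omega}\big|\,\frac{\mathrm{d}\rho}{\rho^2}
\leq\frac n4\int_0^\infty k(s)\int_s^\infty\e^{-cn(\rho-s)}\dd\rho\dd s
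=\frac1{4c}\int_0^\infty k(s)\dd s.
\end{equation}
From $|1\pm s\omega/2|^2=1\mp cs+s^2/4$ we get
\[
k(s)=\frac1{m(s)}\Big(1-\frac{2cs}{m(s)}\Big)^{\frac{n-1}2},\qquad m(s)=1+cs+\frac{s^2}4.
\]
As $m(4/s)=4m(s)/s^2$, the measure $k(s)\dd s$ is invariant under $s\mapsto4/s$. On $[0,2]$ we have $1\leq m\leq4$, and hence
\[
\int_0^\infty k(s)\dd s=2\int_0^2k(s)\dd s\leq2\int_0^{2/c}\Big(1-\frac{cs}2\Big)^{\frac{n-1}2}\dd s=\frac{8}{c(n+1)}.
\]
Inserting this in~\eqref{eq:Fubini} proves the proposition.
\end{proof}

\subsection{Global error}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=u_0-A^{-1}(Du_0+f)$, so that $Dw+f=0$ and $Bw=b$. For $v\in W^{2,p}(\Omega)$, the condition $Bv=b$ means $v-w\in\mathcal D(A)$, and then $Dv+f=A(v-w)$. Thus~\eqref{eq:parabolic} becomes $\partial_t(u-w)=A(u-w)$, and~\eqref{eq:step} becomes
\[
\Big(I-\frac\tau2A\Big)(v-w)=u_n-w,\qquad u_{n+1}-w=2(v-w)-(u_n-w).
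\]
It follows that
\[
u(t_n)-w=\e^{t_nA}(u_0-w),\qquad u_n-w=r(\tau A)^n(u_0-w),
\]
and the difference of these two equations is~\eqref{eq:formula}.

The contour $\Gamma$ consists of the two rays $z=\rho\omega/\tau$, $\rho\geq0$, with $\omega=-\e^{\pm i\theta}$. On each of them, $|\mathrm{d}z|/|z|^2=\tau\dd\rho/\rho^2$. Lemma~\ref{lem:Cauchy}, the bound~\eqref{eq:resolvent} and Proposition~\ref{prop:scalar} with $c=\cos\theta$ give
\[
\big\|\big(r(\tau A)^n-\e^{t_nA}\big)A^{-1}\big\|
\leq\frac M{2\pi}\int_\Gamma\big|r(\tau z)^n-\e^{n\tau z}\big|\,\frac{|\mathrm{d}z|}{|z|^2}
\leq\frac{2M}{\pi\cos^2\theta}\,\frac\tau n.
\]
Since $\tau/n=\tau^2/t_n$, this proves~\eqref{eq:bound}.
\end{proof}

\end{document}
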